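\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Higher integrability by mollification and convexity]{Higher integrability for parabolic $p$-Laplace equations by mollification and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a recent theorem of Li and Zhao on the global higher integrability of the gradient, after a positive waiting time, for parabolic $p$-Laplace equations with gradient-dependent sources. After the usual energy and $L^\infty$ bounds, the proof consists of one comparison with a space-time mollification of the solution, together with Jensen's inequality. It needs no elliptic regularity theory, temporal H\"older estimate, reverse H\"older inequality or covering argument. It applies to every $p>1$ under Dirichlet or Neumann conditions, more than doubles the explicit gain of integrability, and improves the dependence on the waiting time.
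\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the open unit ball of $\mathbb R^n$, $n\geq2$, and let $Q=B\times(-1,0)$. For $p>1$, put
\begin{equation*}
p'=\frac{p}{p-1},\qquad q=\frac{np}{n-1},\qquad A_p(\xi)=|\xi|^{p-2}\xi .
\end{equation*}
Given $\phi\in L^\infty(B)$ and $g\in L^\infty(\partial B)\cap W^{1-1/q,q}(\partial B)$, we study the problem
\begin{equation}\label{eq:problem}
\begin{cases}
\partial_tu-\operatorname{div}A_p(\nabla u)=b(x,t,u,\nabla u)&\text{in }Q,\\
u=g\quad\text{or}\quad A_p(\nabla u)\cdot\nu=0&\text{on }\partial B\times(-1,0),\\
u(\cdot,-1)=\phi&\text{in }B,
\end{cases}
\end{equation}
with one of the two lateral conditions, $\nu$ being the outer normal. The source is measurable and obeys
\begin{equation}\label{eq:growth}
|b(x,t,u,\nabla u)|\leq L|\nabla u|^{p-1}+\psi(x,t),\qquad 0\leq\psi\in L^{p'l_0}(Q),\quad l_0>\frac{n+p}{p}.
\end{equation}
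We abbreviate $b(x,t,u,\nabla u)$ to $b$. Let $X=W^{1,p}_0(B)$ in the Dirichlet case and $X=W^{1,p}(B)$ in the Neumann case. By a weak solution we mean a function $u\in C([-1,0];L^2(B))\cap L^p((-1,0);W^{1,p}(B))$ with initial value $\phi$, and with lateral trace $g$ in the Dirichlet case, such that
\begin{equation*}
\int_Bu\varphi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_B\bigl(-u\,\partial_t\varphi+A_p(\nabla u)\cdot\nabla\varphi\bigr)dxdt=\int_{t_1}^{t_2}\!\!\int_Bb\varphi\,dxdt
\end{equation*}
whenever $-1\leq t_1<t_2\leq0$ and $\varphi\in W^{1,2}((-1,0);L^2(B))\cap L^p((-1,0);X)$.

The classical way to gain integrability of the gradient is through reverse H\"older inequalities and the lemma of Gehring \cite{G1973}. It was followed by Meyers and Elcrat \cite{ME1975} for elliptic systems and by Giaquinta and Struwe \cite{GS1982} for parabolic systems with $p=2$. Kinnunen and Lewis \cite{KL2000} reached all $p>\frac{2n}{n+2}$ by working on intrinsic cylinders; see \cite{P2009} for estimates up to the boundary. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL2026} treated sufficiently integrable solutions in the remaining range. For $p>\frac{2n}{n+2}$ there is also a parabolic Calder\'on--Zygmund theory \cite{AM2007,B2014,ABDM2026}, which reaches large exponents but rests on intrinsic coverings and on gradient bounds for the homogeneous equation.

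Recently Li and Zhao \cite{LZ2026} proved a global estimate for \eqref{eq:problem} with an explicit gain for every $p\in(1,2)\cup(2,\infty)$. They first obtain H\"older continuity in time with values in $L^2(B)$ by a rescaling argument. They then partition the time interval, solve an auxiliary elliptic problem on each piece, and estimate the resulting error. The auxiliary solutions are controlled by $W^{2,r}$ estimates for the Laplacian and by a global nonlinear Calder\'on--Zygmund estimate.

Here we replace all of these steps by two elementary observations. First, a bounded function mollified at scale $\rho$ has a gradient of size at most $C/\rho$. On such gradients $|\xi|^p$ coincides with a convex function of \emph{linear} growth. Jensen's inequality for that function shows that mollification removes a fixed fraction of the energy carried by the set $\{|\nabla u|>2C/\rho\}$. Second, the equation does not allow a function close to $u$ to have much less energy than $u$. The energy on that set is therefore bounded by a power of $\rho$, and this is higher integrability.

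The devices used to carry this out are known. Evolutionary variational inequalities of the kind used below go back to Lichnewsky and Temam \cite{LT1978}, and the exponential mollification in time to Landes \cite{L1981}; the two are combined with convexity by B\"ogelein, Duzaar and Marcellini \cite{BDM2013}. Dilating before mollifying is the usual approximation procedure on star-shaped domains. Obtaining global regularity from the energy of a shifted competitor is an idea of Savar\'e \cite{S1998}; see also \cite{K2020}. Competitors with bounded gradient, built by truncation instead of mollification, are used to prove higher integrability in \cite{L1993,S2024}. What we add is the linear-growth observation and its combination with these devices.

Set
\begin{equation}\label{eq:eps0}
\varepsilon_0=\min\Big\{\frac1n,\;p-1,\;\frac1{p-1}\Big\}.
\end{equation}
The letter $C$ denotes positive constants determined by $n$, $p$, $l_0$ and the norms of $\phi$, $g$ and $\psi$ in the spaces named above. Our main result is the following.

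\begin{theorem}\label{thm:main}
Let $p>1$ and $n\geq2$. There is $L_*=L_*(n,p)\in(0,1)$ such that, if $0<L\leq L_*$, every weak solution of \eqref{eq:problem} satisfies
\begin{equation}\label{eq:main}
\int_{B\times(-1+\delta,0)}|\nabla u|^{p+\varepsilon}dxdt\leq C(\varepsilon_0-\varepsilon)^{-1}\delta^{-\varepsilon}
\end{equation}
for all $0<\varepsilon<\varepsilon_0$ and $0<\delta<1$.
\end{theorem}

This contains the main theorem of \cite{LZ2026}. The exponents in that paper are
\begin{gather*}
(\alpha,\beta)=\Big(\frac1{p+1},\frac1p\Big)\ \text{ if }p<2,\qquad
(\alpha,\beta)=\Big(\frac1{2p-1},\frac1{2(p+1)}\Big)\ \text{ if }p>2,\\
\sigma=\alpha\min\Big\{1,\frac2p\Big\},\qquad
\gamma=\min\Big\{1,\frac2n+\frac{2(p-1)}q\Big\},\qquad \kappa=\frac p{n-1},\\
\vartheta=\frac{1-\alpha\gamma}{p-1},\qquad
\mu=\max\Big\{\frac\kappa p,\,q\vartheta\Big\},\qquad
\varepsilon_*=\frac{\sigma\kappa}{\sigma+\mu}.
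\end{gather*}

\begin{corollary}[{\cite[Theorem 1.1]{LZ2026}}]\label{cor:LZ}
Under the assumptions of Theorem \ref{thm:main}, with $p\neq2$,
\begin{equation*}
\int_{B\times(-1+\delta,0)}|\nabla u|^{p+\varepsilon}dxdt\leq C(\varepsilon_*-\varepsilon)^{-1}\delta^{-\beta\gamma q/(p-1)}
\end{equation*}
for all $0<\varepsilon<\varepsilon_*$ and $0<\delta<1$.
\end{corollary}

\begin{remark}
We shall see that $\varepsilon_0>2\varepsilon_*$ and $\varepsilon_*<\beta\gamma q/(p-1)$. Thus \eqref{eq:main} improves both the range of $\varepsilon$ and the power of $\delta$. Remark \ref{rem:better} extends the range further, to $\varepsilon<\min\{1/n,2/p\}$, with the factor $\delta^{-1}$.
\end{remark}

\begin{remark}
Like \cite[Theorem 1.1]{LZ2026}, our results are stated on the ball, and the proof uses dilations of it. We do not treat the extension to other smooth domains indicated in \cite[Remark 1.6]{LZ2026}.
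\end{remark}

Apart from the a priori bounds, the equation enters only through the following almost minimality property, which is the second observation above.

\begin{theorem}\label{thm:almost}
Let $u$ be as in Theorem \ref{thm:main} and let $0<\delta<1$. There is $t_0\in(-1,-1+\delta)$ with the following property. If $v-u\in L^p((-1,0);X)$ and $|u|,|v|\leq M$ for some $M\geq1$, then for every $h>0$,
\begin{equation*}
\int_{t_0}^0\!\int_B\bigl(|\nabla u|^p-|\nabla v|^p\bigr)dxdt\leq\frac p{2h}\int_Q|u-v|^2dxdt+C\frac h\delta+CMh^{\min\{1,\frac1{p-1}\}}.
\end{equation*}
\end{theorem}

Section \ref{sec:prelim} contains the a priori bounds. Theorem \ref{thm:almost} is proved in Section \ref{sec:time}. In Section \ref{sec:higher} we construct the competitor $v$ and deduce Theorem \ref{thm:main} and Corollary \ref{cor:LZ}.

\section{Preliminary}\label{sec:prelim}

We write $u(t)=u(\cdot,t)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(B)}$, and $B_R$ is the ball of radius $R$ about the origin. In the Dirichlet case, the trace and extension theorems, followed by truncation, provide $G\in W^{1,q}(\mathbb R^n)$ with trace $g$ on $\partial B$ and
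\begin{equation*}
|G|\leq\|g\|_{L^\infty(\partial B)},\qquad\|\nabla G\|_{L^q(\mathbb R^n)}\leq C.
\end{equation*}
In the Neumann case we put $G=0$. In both cases $u(t)\in G+X$ for a.e.\ $t$.

We use two classical inequalities for $z\in W^{1,p}(B)$. The first is Poincar\'e's: there is $C_P=C_P(n,p)\geq1$ such that
\begin{equation}\label{eq:poincare}
\|z\|_p\leq C_P\|\nabla z\|_p
\end{equation}
if $z$ has zero trace, or has zero mean, or vanishes on a set of measure at least $|B|/2$. The second is the Gagliardo--Nirenberg inequality \cite{N1959}:
\begin{equation}\label{eq:GN}
\int_B|z|^{p(n+2)/n}dx\leq C(n,p)\|z\|_{W^{1,p}(B)}^p\|z\|_2^{2p/n}.
\end{equation}

Note that $b\in L^{p'}(Q)$ by \eqref{eq:growth}. We record the usual energy identity in the form we need.

\begin{lemma}\label{lem:test}
Let $u$ be a weak solution, $-1\leq t_0<0$ and $k\geq0$. Let $w\in C([t_0,0];L^2(B))\cap L^p((t_0,0);W^{1,p}(B))$ with $\partial_tw\in L^{p'}(B\times(t_0,0))$. In the Dirichlet case, assume that $|u-w|\leq k$ on $\partial B\times(t_0,0)$. Put $T_k(s)=\operatorname{sgn}(s)(|s|-k)_+$ and $z=T_k(u-w)$. Then for $t_0\leq t_1\leq0$,
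\begin{equation}\label{eq:test}
\frac12\|z(t)\|_2^2\Big|_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int_BA_p(\nabla u)\cdot\nabla z\,dxdt=\int_{t_0}^{t_1}\!\!\int_B(b-\partial_tw)z\,dxdt.
\end{equation}
\end{lemma}

\begin{proof}
The function $y=u-w$ solves $\partial_ty-\operatorname{div}A_p(\nabla u)=b-\partial_tw$. Take forward Steklov averages $[\,\cdot\,]_s$ of this equation, as in \cite[Chapter II]{D1993}, and test with $T_k([y]_s)$, which has values in $X\cap L^2(B)$. Since $T_k=(T_k^2/2)'$, the time term is $\frac{d}{dt}\frac12\|T_k([y]_s)\|_2^2$. Integrating and letting $s\to0$ gives \eqref{eq:test} for $t_1<0$, and then for $t_1=0$ by continuity.
\end{proof}

The next lemma is the standard truncation argument of De Giorgi and Stampacchia \cite{S1965}. The same bounds are used in \cite[Section 2]{LZ2026}, which we follow in subtracting the mean in the Neumann case. We include the proof to keep the paper self-contained.

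\begin{lemma}\label{lem:bounds}
If $0<L\leq L_*:=1/(4C_P)$, every weak solution of \eqref{eq:problem} satisfies
\begin{equation*}
\|\nabla u\|_{L^p(Q)}+\|b\|_{L^{p'}(Q)}+\|u\|_{L^\infty(Q)}\leq C.
\end{equation*}
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{The energy.} In the Dirichlet case let $w=G$. In the Neumann case let $w(t)$ be the mean of $u(t)$ over $B$; testing with functions of $t$ alone shows that $w'(t)$ is the mean of $b(t)$. In both cases $z=u-w$ satisfies \eqref{eq:poincare}, $\nabla z=\nabla u-\nabla G$ and $\int_Bz\,\partial_tw\,dx=0$. Moreover,
\begin{equation*}
\int_Bbz\,dx\leq C_P\bigl(L\|\nabla u\|_p^{p-1}+\|\psi\|_{p'}\bigr)\bigl(\|\nabla u\|_p+\|\nabla G\|_p\bigr).
\end{equation*}
Since $C_PL\leq\frac14$, identity \eqref{eq:test} with $k=0$ and Young's inequality give
\begin{equation*}
\sup_t\|z(t)\|_2^2+\int_Q|\nabla u|^pdxdt\leq C\|z(-1)\|_2^2+C\int_Q\bigl(|\nabla G|^p+\psi^{p'}\bigr)dxdt\leq C.
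\end{equation*}
Hence $\|b\|_{L^{p'}(Q)}\leq C$. It follows that $|w|\leq C$ and $\sup_t\|u(t)\|_2\leq C$.

\smallskip
\noindent{\bf Step 2.} \emph{Boundedness.} By Chebyshev's inequality there is a level $k_0$, with $\max\{\|\phi\|_\infty,\|G\|_\infty\}\leq k_0\leq C$, such that $|\{x\in B:|u(x,t)|>k_0\}|\leq|B|/2$ for all $t$. For $k\geq k_0$, let $z=T_k(u)$ and $E_k=\{(x,t)\in Q:|u|>k\}$. Then $z(-1)=0$, $\nabla z=\mathbf 1_{E_k}\nabla u$, and \eqref{eq:poincare} applies to $z(t)$. Thus
\begin{equation*}
\int_Bbz\,dx\leq\tfrac14\|\nabla z\|_p^p+C_P\|\mathbf 1_{E_k}\psi\|_{p'}\|\nabla z\|_p,
\end{equation*}
and \eqref{eq:test} with $w=0$ yields
\begin{equation*}
\sup_t\|z(t)\|_2^2+\int_Q|\nabla z|^pdxdt\leq C\int_{E_k}\psi^{p'}dxdt\leq C|E_k|^{1-1/l_0}.
\end{equation*}
Put $r=p(n+2)/n$ and $\omega=(1-1/l_0)(1+p/n)$, so that $\omega>1$ by \eqref{eq:growth}. By \eqref{eq:poincare} and \eqref{eq:GN}, there is $C_1\leq C$ such that
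\begin{equation*}
(j-k)^r|E_j|\leq\int_Q|z|^rdxdt\leq C_1|E_k|^\omega\qquad\text{for }j>k\geq k_0.
\end{equation*}
Let $d^r=2^{r\omega/(\omega-1)}C_1|Q|^{\omega-1}$ and $k_i=k_0+d(1-2^{-i})$. Induction gives $|E_{k_i}|\leq2^{-ir/(\omega-1)}|Q|$, and therefore $|u|\leq k_0+d$.
\end{proof}

\section{Temporal mollification and almost minimality}\label{sec:time}

The competitor $v$ need not have a time derivative, so we mollify it in time. The exponential kernel produces a negative quadratic term, which absorbs the source.

\begin{proof}[Proof of Theorem \ref{thm:almost}]
By Lemma \ref{lem:bounds} we can choose $t_0\in(-1,-1+\delta)$ with $u(t_0)\in G+X$ and $\|\nabla u(t_0)\|_p^p\leq C/\delta$. Write $Q_0=B\times(t_0,0)$ and define
\begin{equation*}
w(t)=e^{-(t-t_0)/h}u(t_0)+\frac1h\int_{t_0}^te^{-(t-s)/h}v(s)\,ds,\qquad t_0\leq t\leq0.
\end{equation*}
Then $h\,\partial_tw=v-w$ and $w(t_0)=u(t_0)$. The weights are nonnegative and have total mass one. Hence $|w|\leq M$, $w(t)\in G+X$, and, by Jensen's inequality and Fubini's theorem,
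\begin{equation}\label{eq:wv}
\int_{Q_0}|\nabla w|^pdxdt\leq h\|\nabla u(t_0)\|_p^p+\int_{Q_0}|\nabla v|^pdxdt\leq C\frac h\delta+\int_{Q_0}|\nabla v|^pdxdt.
\end{equation}
Apply \eqref{eq:test} with $k=0$, so that $z=u-w$ and $z(t_0)=0$. Convexity gives $|\xi|^p-|\zeta|^p\leq pA_p(\xi)\cdot(\xi-\zeta)$, and so
\begin{equation}\label{eq:uw}
\int_{Q_0}\bigl(|\nabla u|^p-|\nabla w|^p\bigr)dxdt\leq p\int_{Q_0}(b-\partial_tw)z\,dxdt.
\end{equation}
Since $-h\,\partial_tw=(u-v)-z$, we have
\begin{equation*}
(b-\partial_tw)z=bz+\frac{(u-v)z-z^2}h\leq\frac{|u-v|^2}{2h}+bz-\frac{z^2}{2h}.
\end{equation*}
Let $m=\min\{2,p'\}\in(1,2]$. As $|z|\leq2M$,
\begin{equation*}
bz-\frac{z^2}{2h}\leq\min\bigl\{hb^2,\,2M|b|\bigr\}\leq(hb^2)^{m-1}(2M|b|)^{2-m}\leq2Mh^{m-1}|b|^m.
\end{equation*}
Here $m-1=\min\{1,\frac1{p-1}\}$, and $\int_Q|b|^mdxdt\leq C$ by Lemma \ref{lem:bounds}. Insert these bounds in \eqref{eq:uw} and add \eqref{eq:wv}.
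\end{proof}

\section{Explicit higher gradient integrability}\label{sec:higher}

From now on we fix $M=\max\{1,\|u\|_{L^\infty(Q)},\|G\|_{L^\infty(\mathbb R^n)}\}$, so that $M\leq C$. We also fix a nonnegative $\eta\in C_0^\infty(B)$, depending only on $n$, with $\int_B\eta\,dy=1$. Put
\begin{equation*}
K=M\|\nabla\eta\|_1,\qquad c_p=1-(p+1)2^{-p}>0.
\end{equation*}

\subsection{Spatial mollification and loss of energy}

The next proposition is the first observation of the introduction. It involves no equation.

\begin{prop}\label{prop:competitor}
For $0<\rho\leq\frac14$ there is a continuous affine map $R_\rho$ of $G+X$ into itself with the following property. If $U\in G+X$ and $|U|\leq M$, then $V=R_\rho U$ satisfies
\begin{equation}\label{eq:close}
|V|\leq M,\qquad\|U-V\|_p\leq C\rho\bigl(1+\|\nabla U\|_p\bigr),
\end{equation}
and
\begin{equation}\label{eq:drop}
c_p\int_{B\cap\{|\nabla U|>2K/\rho\}}|\nabla U|^pdx\leq\int_B\bigl(|\nabla U|^p-|\nabla V|^p\bigr)dx+C\rho^{1/n}\bigl(1+\|\nabla U\|_p^p\bigr).
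\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{The mollifier.} In the Neumann case let $\lambda=1-\rho$ and $D=B$. In the Dirichlet case let $\lambda=1+3\rho$ and $D=B_{1+4\rho}$, and extend $U$ by $G$ outside $B$. In both cases $U\in W^{1,p}(D)$ and $|U|\leq M$. Since $1-p/q=1/n$, H\"older's inequality gives
\begin{equation}\label{eq:outer}
\int_{D\setminus B}|\nabla U|^pdx\leq|D\setminus B|^{1/n}\|\nabla G\|_{L^q(\mathbb R^n)}^p\leq C\rho^{1/n}.
\end{equation}
For $x,y\in B$ we have $\lambda x+\rho y\in D$, so we may define
\begin{equation*}
Sf(x)=\int_Bf(\lambda x+\rho y)\eta(y)\,dy,\qquad x\in B.
\end{equation*}
Let $f\in W^{1,r}(D)$ with $r\in\{p,q\}$. Then $\nabla Sf=\lambda S\nabla f$. For every convex $F\geq0$ on $\mathbb R^n$, Jensen's inequality and a change of variables give
\begin{equation}\label{eq:jensen}
\int_BF(S\nabla f)\,dx\leq\lambda^{-n}\int_DF(\nabla f)\,dx.
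\end{equation}
We also have the familiar estimate
\begin{equation}\label{eq:approx}
\|f-Sf\|_r\leq C\rho\|\nabla f\|_{L^r(D)}.
\end{equation}
Indeed, by density we may take $f$ smooth and integrate $\nabla f$ along the segment from $x$ to $\lambda x+\rho y$, which lies in $D$ and has length at most $4\rho$. For $0\leq s\leq1$ the map $x\mapsto(1-s)x+s(\lambda x+\rho y)$ has Jacobian at least $2^{-n}$, so Minkowski's inequality yields \eqref{eq:approx}.

\smallskip
\noindent{\bf Step 2.} \emph{The loss of energy.} Integration by parts in $y$ shows that
\begin{equation*}
|S\nabla U(x)|=\frac1\rho\Big|\int_BU(\lambda x+\rho y)\nabla\eta(y)\,dy\Big|\leq\frac K\rho=:\Lambda.
\end{equation*}
Consider the convex function
\begin{equation*}
F(\xi)=\begin{cases}|\xi|^p,&|\xi|\leq\Lambda,\\ \Lambda^p+p\Lambda^{p-1}(|\xi|-\Lambda),&|\xi|>\Lambda.\end{cases}
\end{equation*}
For $s=\Lambda/|\xi|\leq1$, the ratio $F(\xi)/|\xi|^p$ equals $ps^{p-1}-(p-1)s^p$. This expression increases on $[0,1]$, and it equals $1-c_p$ at $s=\frac12$ and $1$ at $s=1$. Hence
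\begin{equation}\label{eq:F}
0\leq F(\xi)\leq|\xi|^p-c_p|\xi|^p\mathbf 1_{\{|\xi|>2\Lambda\}}.
\end{equation}
Because $|S\nabla U|\leq\Lambda$, inequality \eqref{eq:jensen} gives
\begin{equation*}
\int_B|\nabla SU|^pdx=\lambda^p\int_BF(S\nabla U)\,dx\leq(1+C\rho)\int_DF(\nabla U)\,dx.
\end{equation*}
By \eqref{eq:F} and \eqref{eq:outer}, this proves \eqref{eq:drop} with $SU$ in place of $V$. By \eqref{eq:approx} and \eqref{eq:outer}, $SU$ also satisfies \eqref{eq:close}. In the Neumann case we take $R_\rho=S$, and the proof is finished.

\smallskip
\noindent{\bf Step 3.} \emph{Restoring the Dirichlet data.} Let $\Sigma=\{1-\rho<|x|<1\}$ and $\chi(x)=(|x|-1+\rho)_+/\rho$. For $x\in\Sigma$ and $y\in B$,
\begin{equation*}
|\lambda x+\rho y|\geq(1+3\rho)(1-\rho)-\rho>1,
\end{equation*}
so $SU=SG$ on $\Sigma$. Define
\begin{equation*}
V=R_\rho U:=(1-\chi)SU+\chi G=SU+\chi(G-SG).
\end{equation*}
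The first expression shows that $V\in G+X$, that $|V|\leq M$, and that $R_\rho$ is continuous and affine. The second, with \eqref{eq:approx}, gives $\|V-SU\|_p\leq C\rho$, so \eqref{eq:close} holds. Finally, $V=SU$ on $B\setminus\Sigma$, while on $\Sigma$
\begin{equation*}
|\nabla V|\leq|\nabla SG|+|\nabla G|+\rho^{-1}|G-SG|.
\end{equation*}
The right-hand side has $L^q(B)$ norm at most $C$, by \eqref{eq:jensen} for the function $|\xi|^q$ and by \eqref{eq:approx}. H\"older's inequality then gives $\int_\Sigma|\nabla V|^pdx\leq C|\Sigma|^{1/n}\leq C\rho^{1/n}$. Thus $\|\nabla V\|_p^p\leq\|\nabla SU\|_p^p+C\rho^{1/n}$, and \eqref{eq:drop} follows from Step 2.
\end{proof}

\subsection{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:LZ}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\tau>0$ let
\begin{equation*}
\Theta(\tau)=\int_{(B\times(-1+\delta,0))\cap\{|\nabla u|>\tau\}}|\nabla u|^pdxdt.
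\end{equation*}
Given $0<\rho\leq\frac14$, set $v(t)=R_\rho u(t)$. Then $v-u\in L^p((-1,0);X)$. By \eqref{eq:close} and Lemma \ref{lem:bounds}, $|v|\leq M$ and $\|u-v\|_{L^p(Q)}\leq C\rho$. Using H\"older's inequality if $p\geq2$, and $|u-v|\leq2M$ if $p<2$, we get
\begin{equation*}
\int_Q|u-v|^2dxdt\leq C\rho^{\min\{p,2\}}.
\end{equation*}
Integrate \eqref{eq:drop}, with $U=u(t)$, over $(t_0,0)$ and apply Theorem \ref{thm:almost}. For every $h>0$ this gives
\begin{equation}\label{eq:tail}
\Theta(2K/\rho)\leq C\Big(\frac{\rho^{\min\{p,2\}}}h+\frac h\delta+h^{\min\{1,\frac1{p-1}\}}+\rho^{1/n}\Big).
\end{equation}
Take $h=\rho\leq\delta/4$. By \eqref{eq:eps0}, each of the four terms is at most $(\rho/\delta)^{\varepsilon_0}$. Since also $\Theta\leq C$ by Lemma \ref{lem:bounds}, we obtain
\begin{equation*}
\Theta(\tau)\leq C\min\{1,(\tau_0/\tau)^{\varepsilon_0}\}\quad\text{for all }\tau>0,\qquad\text{where }\tau_0=8K/\delta.
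\end{equation*}
By Fubini's theorem,
\begin{equation*}
\int_{B\times(-1+\delta,0)}|\nabla u|^{p+\varepsilon}dxdt=\varepsilon\int_0^\infty\tau^{\varepsilon-1}\Theta(\tau)\,d\tau\leq C\tau_0^\varepsilon\Big(1+\frac\varepsilon{\varepsilon_0-\varepsilon}\Big),
\end{equation*}
and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LZ}]
Since $\mu\geq q\vartheta$, $\kappa/q=1/n$ and $\gamma\leq1$,
\begin{equation*}
\varepsilon_*<\frac{\sigma}{n\vartheta}\leq\frac{\sigma(p-1)}{n(1-\alpha)}=\frac{\min\{1,p-1\}}{np}\leq\frac{\varepsilon_0}2.
\end{equation*}
The last step uses $\min\{1,p-1\}\leq p/2$ and $n\geq2$. Since $\beta\geq\frac1{2(p+1)}$, $\gamma\geq\frac2n$ and $q>p$,
\begin{equation*}
\frac{\beta\gamma q}{p-1}>\frac p{n(p^2-1)}>\frac1{np}>\varepsilon_*.
\end{equation*}
For $0<\varepsilon<\varepsilon_*$ we therefore have $(\varepsilon_0-\varepsilon)^{-1}\leq(\varepsilon_*-\varepsilon)^{-1}$ and $\delta^{-\varepsilon}\leq\delta^{-\beta\gamma q/(p-1)}$. Now apply \eqref{eq:main}.
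\end{proof}

\begin{remark}\label{rem:better}
The choice $h=\rho$ was made for simplicity. Let $a=\min\{1/n,2/p\}$ and take $h=\rho^{\min\{p,2\}-a}$ in \eqref{eq:tail}. Since $2a\leq1$ and $ap\leq2$, each term is at most $\rho^a/\delta$. Hence $\Theta(\tau)\leq C\delta^{-1}\min\{1,\tau^{-a}\}$, and the integral in \eqref{eq:main} is at most $C(a-\varepsilon)^{-1}\delta^{-1}$ for every $0<\varepsilon<a$. In particular, the gain of integrability does not tend to zero as $p\to1$.
\end{remark}

\end{document}
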